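\documentclass[a4paper, reqno, oneside]{amsart}

\usepackage{amsmath,amssymb}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{claim}{Claim}
\newtheorem{case}{Case}
\numberwithin{equation}{section}

\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}

\begin{document}

\title[]{Asymptotic Hamiltonicity of graphs generated by short cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Georgakopoulos asked whether asymptotically $2$-connected graphs whose cycle spaces are generated by cycles of bounded length must have an asymptotic spanning tree, and whether they must be asymptotically Hamiltonian. We show that both answers are positive if the degrees are bounded, and that both are negative in general, even for hyperbolic graphs. We also prove that every one-ended locally finite Cayley graph has an asymptotic spanning tree.
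\end{abstract}

\maketitle

\section{Introduction}

Connectivity alone does not force a Hamilton cycle, but it can do so together with information about short cycles. For instance, Oberly and Sumner~\cite{ObSu} showed that a finite connected claw-free graph on at least three vertices has a Hamilton cycle as soon as the neighbourhood of each vertex is connected. This paper is about a result of the same kind in coarse graph theory, where graphs are only considered up to quasi-isometry.

The relevant notions were introduced by Georgakopoulos~\cite{Geo}. Let $H$ be a subgraph of a connected graph $G$, and measure all distances in $G$. Then $H$ is \textit{$R$-dense} if every vertex of $G$ has distance at most $R$ from $H$. It is \textit{$(d,D)$-injective} if any two of its vertices at distance at most $d$ are joined by a path in $H$ whose vertex set has diameter at most $D$. A sequence $(G_n)$ of finite graphs is \textit{asymptotically Hamiltonian} if for every $d$ there are $D$ and $R$ such that each $G_n$ contains an $R$-dense, $(d,D)$-injective cycle. Here a single vertex counts as a cycle. Asking for trees instead of cycles, one obtains the notion of an \textit{asymptotic spanning tree}, which also makes sense for a single infinite graph.

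Every asymptotically Hamiltonian sequence is asymptotically $2$-connected \cite[Obs.\ 1.6]{Geo}, which means roughly that no set of bounded diameter separates two large parts of a graph. The converse fails \cite[Ex.\ 1.13]{Geo}. However, connectivity is much better behaved if the graphs are \textit{$k$-generated} for some fixed $k$, that is, if their cycle spaces are generated by cycles of length at most $k$. For such graphs, asymptotic $2$-connectedness already implies infinite asymptotic connectivity, and a coarse version of Menger's theorem holds by a result of Albrechtsen; see \cite[Sec.\ 1.6]{Geo} for both facts. Georgakopoulos posed the following problem, and raised the same two questions for uniformly hyperbolic graphs.

\begin{problem}\label{problem}\cite[Problem 1.14]{Geo}
Let $(G_n)$ be an asymptotically $2$-connected sequence of $k$-generated graphs. Must it have an asymptotic spanning tree? Must it be asymptotically Hamiltonian?
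\end{problem}

The answer depends on the degrees. If they are bounded, the necessary condition is also sufficient. This is our main result.

\begin{theorem}\label{main}
Let $k,\Delta\in\mathbb{N}$ and let $(G_n)$ be a sequence of finite, connected, $k$-generated graphs of maximum degree at most $\Delta$. Then $(G_n)$ is asymptotically Hamiltonian if and only if it is asymptotically $2$-connected. In this case it also has an asymptotic spanning tree.
\end{theorem}

Without a bound on the degrees, both questions of Problem~\ref{problem} and both of their hyperbolic versions have a negative answer.

\begin{theorem}\label{counter}
There is an asymptotically $2$-connected sequence of finite, connected, $4$-generated, $8$-hyperbolic graphs which has no asymptotic spanning tree and is not asymptotically Hamiltonian.
\end{theorem}

Our construction of trees needs neither finiteness nor $k$-generation. It yields a positive answer in the one-ended case to \cite[Problem 1.15]{Geo}, which asks whether every finitely generated Cayley graph has an asymptotic spanning tree.

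\begin{theorem}\label{one-ended}
Every connected, locally finite, vertex-transitive graph with exactly one end has an asymptotic spanning tree.
\end{theorem}

The remaining definitions are collected in Section~2. Section~3 provides the tools, the most important of which is a way of filling a graph with well separated pieces. Theorems~\ref{main} and~\ref{one-ended} and two corollaries are proved in Section~4, and Theorem~\ref{counter} is proved in Section~5.

\section{Basic definitions and notation}

Graphs are simple and locally finite, and we use the terminology of \cite{Diestel} unless we say otherwise. Throughout this section, $G=(V,E)$ is a connected graph.

We write $\dist$ for the distance in $G$ between vertices, vertex sets or subgraphs. The diameter $\diam(X)$ of a vertex set or subgraph $X$ is always measured in $G$. By $B(X,r)$ we denote the set of vertices at distance at most $r$ from $X$. If $z$ is a vertex, $B(z,r)$ is a \textit{ball} of radius $r$. A vertex set is \textit{connected} if it induces a connected subgraph. Sums of edge sets are taken modulo $2$. So $G$ is $k$-generated if every finite cycle is a sum of finitely many cycles of length at most $k$.

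A sequence $(G_n)$ of connected graphs is \textit{asymptotically $2$-connected} if for every $r$ there is a $D$ with the following property: for every $n$ and every $S\subseteq V(G_n)$ with $\diam(S)\leq r$, all but at most one of the components of $G_n-S$ lie in $B(S,D)$.

We call $G$ \textit{$\delta$-hyperbolic} if all vertices $x,y,z,w$ satisfy
\[
\dist(x,y)+\dist(z,w)\leq\max\{\dist(x,z)+\dist(y,w),\ \dist(x,w)+\dist(y,z)\}+2\delta .
\]

Let $f:\mathbb{N}\to\mathbb{N}$ satisfy $f(r)>r$ for all $r\geq 0$. We say that $G$ is \textit{$f$-locally connected} if the following holds for every vertex $z$ and every $r\geq 0$ with $B(z,f(r))\neq V$.
\begin{enumerate}[(L1)]
\item All vertices outside $B(z,f(r))$ lie in the same component $C$ of $G-B(z,r)$.
\item Any two vertices of $C$ at distance $r+1$ from $z$ are joined by a path in $C$ which stays inside $B(z,f(r))$.
\end{enumerate}

Let $U$ and $U'$ be disjoint nonempty vertex sets or subgraphs. A \textit{rung} between them is a path $Q$ with endvertices $a\in U$ and $a'\in U'$ whose length equals both $\dist(a,U')$ and $\dist(a',U)$. So $Q$ is a shortest $a$--$a'$ path, and the triangle inequality gives
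\begin{equation}\label{rung-eq}
\dist(q,U)=\dist(q,a)\quad\text{and}\quad\dist(q,U')=\dist(q,a')\qquad\text{for all } q\in V(Q).
\end{equation}
In particular, no inner vertex of $Q$ lies in $U$ or $U'$.

\section{Toolkit}

We use $k$-generation only through the following lemma. It is a version of a result of Tim\'ar~\cite{Timar} on the connectedness of boundaries, and we include the short argument.

\begin{lemma}\label{boundary}
Let $A$ be a connected vertex set of a $k$-generated graph $G$ and let $C$ be a component of $G-A$. Then any two vertices of $C$ that have neighbours in $A$ are joined by a path in $C$ which stays inside $B(A,k)$.
\end{lemma}

\begin{proof}
Let $u\neq v$ be two such vertices. Form a cycle from a $u$--$v$ path $P$ in $C$ and a $u$--$v$ path through $A$, and write it as a sum of cycles $Z_i$ of length at most $k$. Let $F$ be the sum of the sets $E(Z_i)\cap E(C)$ over those $Z_i$ that meet $A$. Every other $Z_i$ lies in $C$ or is disjoint from $C$, so $F$ differs from $E(P)$ by a sum of cycles. Hence $u$ and $v$ are the only vertices of odd degree in $F$, and $F$ contains a $u$--$v$ path. All edges of $F$ lie inside $B(A,k)$.
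\end{proof}

\begin{lemma}\label{control}
For every asymptotically $2$-connected sequence $(G_n)$ of $k$-generated graphs there is a function $f$ such that every $G_n$ is $f$-locally connected.
\end{lemma}

\begin{proof}
Given $r$, let $D$ witness asymptotic $2$-connectedness for sets of diameter at most $2r$, and put $f(r)=r+D+k+1$. Then (L1) holds, and (L2) follows from Lemma~\ref{boundary} with $A=B(z,r)$.
\end{proof}

Two further results will be used without proof. The first is the coarse Menger theorem for two paths. It is due to Albrechtsen, Huynh, Jacobs, Knappe and Wollan and, independently, to Georgakopoulos and Papasoglu.

\begin{theorem}\label{menger}\cite{AHJKW, GeoPap}
There is an integer $c\geq1$ such that the following holds for every finite graph $H$, all $X,Y\subseteq V(H)$ and every integer $d\geq1$. If no ball of radius $cd$ meets all $X$--$Y$ paths, then there are two $X$--$Y$ paths at distance at least $d$ from each other.
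\end{theorem}

The second is Haxell's theorem on independent transversals.

\begin{theorem}\label{haxell}\cite{Haxell}
Let $b\geq 1$ and let $V_1,\ldots,V_m$ be disjoint sets of $2b$ vertices each in a graph of maximum degree at most $b$. Then there is an independent set which contains one vertex from each $V_i$.
\end{theorem}

By K\H{o}nig's infinity lemma, the same holds for an infinite sequence $V_1,V_2,\ldots$ of such sets.

Next we observe that rungs can be found wherever two sets come close to each other.

\begin{lemma}\label{rung}
Let $U$ and $U'$ be disjoint vertex sets and let $u\in U$ satisfy $\dist(u,U')\leq\ell$. Then $B(u,\ell^2)$ contains a rung of length at most $\ell$ between $U$ and $U'$.
\end{lemma}

\begin{proof}
Starting with $u_0=u$, choose $u_1\in U'$, $u_2\in U$, $u_3\in U'$ and so on, each as close as possible to its predecessor. The numbers $\ell_i=\dist(u_i,u_{i+1})$ satisfy $\ell\geq\ell_0\geq\ell_1\geq\ldots\geq1$. So $\ell_i=\ell_{i+1}$ for some $i<\ell$, and a shortest $u_i$--$u_{i+1}$ path is a rung as required.
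\end{proof}

We now come to the main tool. Suppose we build a dense subgraph greedily, keeping each new piece away from the earlier ones and joining it to one of them by a short path. The difficulty is that these joining paths may come close to each other, which destroys injectivity. We therefore choose all pieces first, in such a way that each could be joined to the earlier ones at very many places. Since the degrees are bounded, each of these places interferes with only boundedly many others, and Theorem~\ref{haxell} selects all joining paths at once.

The following definition describes the supply of pieces which this requires. Let $w\in\mathbb{N}$ and let $\lambda$ be a function from the positive integers to the positive integers. A family $\mathcal{P}$ of finite connected subgraphs of $G=(V,E)$ is \textit{$(w,\lambda)$-abundant} if the following holds for every $N\geq1$ and $L=\lambda(N)$. Whenever $A$ is a connected vertex set with $\diam(A)\geq L$ and $v$ is a vertex with $\dist(v,A)=L$, there is a $\Pi\in\mathcal{P}$ such that
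\begin{enumerate}[({A}1)]
\item $V(\Pi)\subseteq B(v,2L)$,
\item $V(\Pi)\subseteq B(V\setminus A,w)$, and
\item at least $N$ vertices of $\Pi$ lie in $B(A,w)$.
\end{enumerate}
It is essential that $w$ does not depend on $N$.

\begin{lemma}\label{filling}
For all $\Delta\geq2$, $M\geq1$, $w$ and $\lambda$ there is an $R$ with the following property. Let $G$ be a connected graph of maximum degree at most $\Delta$ with $\diam(G)>R$, and let $\mathcal{P}$ be $(w,\lambda)$-abundant in $G$. Let $v_0,v_1,\ldots$ be a finite or infinite sequence of vertices in which every term except $v_0$ is adjacent to an earlier one.

Then there are a finite or infinite sequence of \emph{pieces} $\Pi_0,\Pi_1,\ldots\in\mathcal{P}$, integers $0=\tau(0)\leq\tau(1)\leq\ldots$, and for each $j\geq1$ an index $p(j)<j$ and a rung $Q_j$ between $\Pi_j$ and $\Pi_{p(j)}$, such that the following holds.
\begin{enumerate}[\normalfont(i)]
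\item $\Pi_j$ and $Q_j$ lie in $B(v_{\tau(j)},R)$, and every $v_i$ has distance at most $R$ from some piece.
\item No piece is contained in a ball of radius $M$.
\item Distinct pieces have distance greater than $M$, and so do distinct rungs $Q_i$ and $Q_j$. Moreover, $\dist(Q_j,\Pi_i)>M$ whenever $i\notin\{j,p(j)\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Every ball of radius $r$ has fewer than $\beta(r)=\Delta^{r+1}$ vertices. We put
\begin{gather*}
S=2M+3w,\qquad \ell=S+w,\qquad N=2\beta(M+2\ell^2),\qquad L=\lambda(N),\\
L'=\lambda(N+\beta(L)),\qquad R_0=S+L+4L',\qquad R=R_0+1+2L+\ell^2 .
\end{gather*}

Since $\diam(G)>4L'$, some vertex $v$ has distance $2L'$ from $v_0$. Abundance, applied to $v$ and $B(v_0,L')$, gives a piece $\Pi_0$ inside $B(v_0,4L')$ with at least $N+\beta(L)$ vertices. In particular, $\diam(\Pi_0)>L$.

Suppose that $\Pi_0,\ldots,\Pi_{j-1}$ have been chosen, that $U_j$ is the union of their vertex sets, and that $A=B(U_j,S)$ is connected. If all $v_i$ lie in $B(U_j,R_0)$, we stop. Otherwise let $\tau(j)$ be the least index $i$ with $v_i\notin B(U_j,R_0)$. Then $\tau(j)\geq1$, so $v_{\tau(j)}$ is adjacent to an earlier term and has distance exactly $R_0+1$ from $U_j$. On a shortest path from $v_{\tau(j)}$ to $U_j$ there is a vertex $v$ with $\dist(v,A)=L$. Let $\Pi_j$ be given by abundance for $N$, $A$ and $v$.

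By (A1), the piece $\Pi_j$ lies in $B(v_{\tau(j)},R-\ell^2)$. By (A2),
\begin{equation}\label{apart}
\dist(\Pi_j,U_j)>S-w=2M+2w .
\end{equation}
By (A3), there is a set $V_j$ of $N$ vertices of $\Pi_j$ at distance at most $\ell$ from $U_j$. Also $B(\Pi_j,S)$ meets $A$, so $B(U_{j+1},S)$ is connected and the construction can continue.

The function $\tau$ is nondecreasing. It takes each value only finitely often, because the pieces are disjoint and balls are finite. Thus every $v_i$ eventually has distance at most $R_0$ from a piece. Every piece has at least $N>\beta(M)$ vertices, which gives (ii).

It remains to choose the rungs. In an auxiliary graph on $\bigcup_{j\geq1}V_j$, join two vertices if their distance in $G$ is at most $M+2\ell^2$. This graph has maximum degree at most $N/2$. So Theorem~\ref{haxell} yields vertices $u_j\in V_j$ at pairwise distance greater than $M+2\ell^2$. By Lemma~\ref{rung}, the ball $B(u_j,\ell^2)$ contains a rung $Q_j$ of length at most $\ell$ between $\Pi_j$ and $U_j$. Let $\Pi_{p(j)}$ be the piece that contains its endvertex in $U_j$. Then $Q_j$ is also a rung between $\Pi_j$ and $\Pi_{p(j)}$, and (i) holds.

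Distinct pieces are far enough apart by \eqref{apart}, and distinct rungs by the choice of the $u_j$. Finally, each vertex of $Q_j$ has distance at most $\ell/2=M+2w$ from $\Pi_j$ or from $\Pi_{p(j)}$. By \eqref{apart}, its distance from every other piece exceeds $M$. This proves (iii).
\end{proof}

\section{Graphs of bounded degree}

For this section we fix $\Delta\geq2$, $k$ and $f$. A graph is \textit{admissible} if it is connected, is $f$-locally connected and has maximum degree at most $\Delta$. Constants may depend on $\Delta$, $k$, $f$ and the parameters named in a statement, but never on the graph.

We shall apply Lemma~\ref{filling} twice. The first time, the pieces are trees. This gives asymptotic spanning trees, and it allows us to replace any path by an injective path close to it. From such paths we build injective cycles, which are the pieces in the second application.

\begin{lemma}\label{trees}
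There is a function $\lambda$ such that the finite subtrees of every admissible graph form a $(1,\lambda)$-abundant family.
\end{lemma}

\begin{proof}
Let $r_0=0$ and $r_{i+1}=f(r_i)$, and put $L=\lambda(N)=2r_N+1$. Let $A$ and $v$ be as in the definition of abundance. Take a shortest path $P$ from $v$ to $A$, ending in $z\in A$. Both $v$ and some vertex $a\in A$ lie outside $B(z,r_N)$.

Let $0\leq i<N$. By (L1), one component of $G-B(z,r_i)$ contains $v$ and $a$. It also contains the vertex $x_i$ of $P$ at distance $r_i+1$ from $z$. Following a path in $A$ from $a$ to $z$, we see that it contains a vertex of $A$ at distance $r_i+1$ from $z$ as well. So by (L2) there is a path from $x_i$ to $A$ inside $B(z,r_{i+1})\setminus B(z,r_i)$. Let $P_i$ be its maximal initial segment that avoids $A$. This is nonempty, as $x_i\notin A$.

The last vertices of $P_0,\ldots,P_{N-1}$ are distinct and have neighbours in $A$. The union of these paths with $P-z$ is connected, avoids $A$ and lies in $B(z,L)\subseteq B(v,2L)$. Any spanning tree of it satisfies (A1)--(A3).
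\end{proof}

\begin{lemma}\label{union}
If all pieces in Lemma~\ref{filling} are trees, then the union $T$ of the pieces and the rungs $Q_j$ is an $(M,4R)$-injective tree.
\end{lemma}

\begin{proof}
By (iii) and \eqref{rung-eq}, the pieces are disjoint, the rungs are disjoint, and a rung meets the pieces only in its endvertices. As $Q_j$ joins $\Pi_j$ to an earlier piece, $T$ is a tree. Again by (iii), two vertices of $T$ at distance at most $M$ lie in one piece, or in the union of a rung with one of the two pieces it joins. In either case they lie in a subtree of $T$ whose diameter is at most $4R$ by (i).
\end{proof}

\begin{theorem}\label{ast}
For every $d\geq1$ there is an $R$ such that every admissible graph, finite or infinite, contains an $R$-dense, $(d,4R)$-injective tree.
\end{theorem}

\begin{proof}
Take $R$ from Lemma~\ref{filling} for $M=d$ and the family of Lemma~\ref{trees}. If the graph has diameter at most $R$, a single vertex will do. Otherwise enumerate all its vertices so that each but the first has an earlier neighbour, and apply Lemmas~\ref{filling} and~\ref{union}.
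\end{proof}

\begin{proof}[Proof of Theorem~\ref{one-ended}]
Let $G$ be such a graph and fix a vertex $z$. For each $r$, the graph $G-B(z,r)$ has finitely many components, and exactly one of them, say $C$, is infinite. Choose $f(r)>r$ so large that $B(z,f(r))$ contains all the finite components, as well as a path in $C$ between any two of the finitely many vertices of $C$ at distance $r+1$ from $z$. By transitivity, $G$ is regular and $f$-locally connected. So Theorem~\ref{ast} applies.
\end{proof}

We turn to cycles. The next lemma makes a path injective on a given scale. Its last part says that injectivity on a much larger scale survives.

\begin{lemma}\label{tame}
For every $t\geq1$ there is an $R$ such that for every path $P$ in an admissible graph there is a path $P'$ with the following properties.
\begin{enumerate}[\normalfont(a)]
\item $P'$ lies in $B(P,R)$. Its first and last vertex have distance at most $R$ from the first and last vertex of $P$, respectively.
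\item $P'$ is $(t,4R)$-injective.
\item If $P$ is $(s+2R,D)$-injective, then $P'$ is $(s,D+2R)$-injective.
\end{enumerate}
\end{lemma}

\begin{proof}
Take $R$ from Lemma~\ref{filling} for $M=t$ and the family of Lemma~\ref{trees}, and let $P=v_0\ldots v_m$. If the graph has diameter at most $R$, let $P'$ consist of $v_0$. Otherwise apply Lemma~\ref{filling} to $v_0,\ldots,v_m$. Let $P'$ be the path in the resulting tree from a vertex of $\Pi_0$ to a vertex which lies in a piece and in $B(v_m,R)$. Then (a) holds, and (b) follows from Lemma~\ref{union}.

The path $P'$ runs through $\Pi_{j_0},Q_{j_1},\Pi_{j_1},Q_{j_2},\ldots$ in this order, for some indices $0=j_0<j_1<\ldots$. Map each vertex of $P'$ to $v_{\tau(j_i)}$, where $i$ is least such that the vertex lies in $\Pi_{j_i}$ or $Q_{j_i}$. This map moves each vertex by at most $R$. It also preserves the order along the paths, since $\tau$ is nondecreasing. Two vertices of $P'$ at distance at most $s$ are thus mapped to vertices of $P$ at distance at most $s+2R$, and all vertices between the former are mapped between the latter. This gives (c).
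\end{proof}

Theorem~\ref{menger} does not tell us where its two paths run. In a $k$-generated graph they can be kept close to a prescribed connected set.

\begin{lemma}\label{two}
For every $d\geq1$ there are $e$ and $w$ with the following property. Let $K$ be a connected vertex set of a finite, admissible, $k$-generated graph $G$, and let $X,Y\subseteq K$ both have diameter at least $e$. Then $B(K,w)$ contains two paths from $X$ to $Y$ at distance greater than $d$ from each other.
\end{lemma}

\begin{proof}
With $c$ as in Theorem~\ref{menger}, put $r=c(d+1)$, $e=2f(r)+1$ and $w=2r+k$. Let $H$ arise from $G$ by contracting each component of $G-B(K,2r)$ to a single vertex. Contraction does not increase distances, and the contracted vertices have distance greater than $2r$ from $K$ in $H$.

Consider a ball of radius $r$ in $H$, with centre $z$. If it avoids $K$, it misses an $X$--$Y$ path inside $K$. If it meets $K$, it contains no contracted vertex, so it equals the ball $B(z,r)$ of $G$. Both $X$ and $Y$ have a vertex outside $B(z,f(r))$. By (L1) these are joined in $G-B(z,r)$, and again the ball misses an $X$--$Y$ path of $H$.

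Hence $H$ contains two $X$--$Y$ paths at distance at least $d+1$. Using Lemma~\ref{boundary} with $A=B(K,2r)$, replace each contracted vertex on them by a path which lies in the corresponding component and inside $B(K,w)$. The resulting paths of $G$ contract to the two paths of $H$, so their distance is at least $d+1$.
\end{proof}

The cycles which serve as pieces have to be injective on two scales at once. Note the order of the quantifiers in the next lemma: $D_1$ does not depend on $s$.

\begin{lemma}\label{loop}
For every $t\geq1$ there is a $D_1\geq t$ such that for every $s\geq t$ there are $D_2$ and $w$ with the following property. Let $P$ be a path in a finite, admissible, $k$-generated graph, and suppose that its endvertices $x$ and $y$ have distance at least $w$. Then $B(P,w)$ contains a cycle which meets $B(x,w)$ and $B(y,w)$ and is both $(t,D_1)$-injective and $(s,D_2)$-injective.
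\end{lemma}

\begin{proof}
Let $R_1$ and $R_2$ be the constants of Lemma~\ref{tame} for the scales $2t$ and $2s+2R_1$, respectively. Let $e$ and $w_0$ be the constants of Lemma~\ref{two} for $d=s+2R_1+2R_2$. Put $e'=e+R_1+R_2$ and $r=e'+(2e')^2$, and let
\[
D_1=4R_1+t,\qquad D_2=4R_2+2R_1+s,\qquad w=w_0+2r+s+1 .
\]

Apply Lemma~\ref{two} with $K=V(P)$, $X=K\cap B(x,e)$ and $Y=K\cap B(y,e)$. To each of the two paths obtained, apply Lemma~\ref{tame} first on the scale $2s+2R_1$ and then on the scale $2t$. This gives paths $P_1$ and $P_2$ in $B(P,w)$ with $\dist(P_1,P_2)>s$, each starting in $B(x,e')$ and ending in $B(y,e')$. Both are $(2t,4R_1)$-injective and $(2s,4R_2+2R_1)$-injective.

By Lemma~\ref{rung}, there are rungs $Q$ in $B(x,r)$ and $Q'$ in $B(y,r)$ between $P_1$ and $P_2$. The choice of $w$ ensures that $\dist(Q,Q')>s$. Together with the subpaths of $P_1$ and $P_2$ between their endvertices, $Q$ and $Q'$ form a cycle in $B(P,w)$ which meets $B(x,w)$ and $B(y,w)$.

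Let $(u,D)$ be $(t,D_1)$ or $(s,D_2)$, so that $P_1$ and $P_2$ are $(2u,D-u)$-injective. Consider two vertices of the cycle at distance at most $u$. If they lie on the same $P_i$ or on the same rung, the subpath between them has diameter at most $D$. Otherwise one of them, say $q$, lies on a rung, and the other, say $z$, lies on some $P_i$. Let $a$ be the endvertex of that rung on $P_i$. By \eqref{rung-eq} we have $\dist(q,a)\leq u$, and so $\dist(a,z)\leq2u$. The path in the cycle from $q$ via $a$ to $z$ therefore has diameter at most $u+(D-u)=D$.
\end{proof}

\begin{lemma}\label{loops}
Let $t$, $s$, $D_1$, $D_2$ and $w$ be as in Lemma~\ref{loop}. There is a function $\lambda$ such that in every finite, admissible, $k$-generated graph $G$, the cycles which are both $(t,D_1)$-injective and $(s,D_2)$-injective form a $(w+k,\lambda)$-abundant family.
\end{lemma}

\begin{proof}
Given $N$, put $\ell=N+2w$ and $L=\lambda(N)=2f(\ell)+w+2$. Let $A$ and $v$ be as in the definition of abundance, and let $C$ be the component of $G-A$ that contains $v$. Let $z$ be the last vertex outside $A$ on a shortest path from $v$ to $A$.

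Both $v$ and some vertex of $A$ lie outside $B(z,f(\ell))$. By (L1) they are joined by a path that avoids $B(z,\ell)$. So some vertex of $C$ outside $B(z,\ell)$ has a neighbour in $A$. By Lemma~\ref{boundary}, a path in $C$ inside $B(A,k)$ leads from $z$ to this vertex. Let $P$ be its initial segment up to the first vertex at distance $\ell$ from $z$, and let $\Pi$ be the cycle which Lemma~\ref{loop} provides for $P$.

Then $\Pi$ lies in $B(z,\ell+w)\subseteq B(v,2L)$. Each of its vertices has distance at most $w$ from $C$ and at most $w+k$ from $A$. Finally, $\diam(\Pi)\geq\ell-2w=N$, so $\Pi$ has at least $N$ vertices.
\end{proof}

To prove the main theorem we fill the graph with these cycles and merge them along the rungs. Each merging step removes an arc from two cycles. Injectivity on the larger scale keeps the diameter of these arcs bounded, and injectivity on the smaller scale keeps the two sides of each gap apart.

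\begin{proof}[Proof of Theorem~\ref{main}]
An asymptotically Hamiltonian sequence is asymptotically $2$-connected by \cite[Obs.\ 1.6]{Geo}. Conversely, let $(G_n)$ be asymptotically $2$-connected. By Lemma~\ref{control} we may choose $f$ so that all $G_n$ are admissible, and Theorem~\ref{ast} gives an asymptotic spanning tree.

Let $d\geq1$. We choose constants in the following order. Let $D_1\geq2d$ be given by Lemma~\ref{loop} for $t=2d$. Let $e$ and $w_1$ be given by Lemma~\ref{two} for the distance $D_1+2d+2$. Put
\[
h=w_1+e+d+1\qquad\text{and}\qquad s=4h,
\]
and let $D_2$ be given by Lemma~\ref{loop} for $t$ and $s$. Finally, put
\[
g=2h+D_2\qquad\text{and}\qquad M=2g+d,
\]
and let $R$ be given by Lemma~\ref{filling} for $M$ and the family of Lemma~\ref{loops}. None of these constants depends on $n$. We show that $G=G_n$ contains an $(R+D_2)$-dense cycle which is $(d,D)$-injective for $D=2R+2h+D_1+d$.

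If $\diam(G)\leq R$, a single vertex will do. Otherwise apply Lemma~\ref{filling} to an enumeration of $V(G)$ in which every vertex but the first has an earlier neighbour. We obtain cycles $\Pi_0,\ldots,\Pi_m$, each $(2d,D_1)$-injective and $(s,D_2)$-injective, and rungs $Q_1,\ldots,Q_m$.

\setcounter{claim}{0}
\begin{claim}\label{links}
For every $j\geq1$ there are two paths in $B(Q_j,h)$ from $\Pi_{p(j)}$ to $\Pi_j$, called \emph{links}, at distance greater than $D_1$ from each other and with the following property. If a vertex $x$ of a link has distance at most $d$ from $\Pi\in\{\Pi_{p(j)},\Pi_j\}$, then the subpath of the link from $x$ to its endvertex on $\Pi$ has length $\dist(x,\Pi)$.
\end{claim}

Let $a\in\Pi_{p(j)}$ and $b\in\Pi_j$ be the endvertices of $Q_j$. Since $M\geq e$, Lemma~\ref{filling}~(ii) shows that $\Pi_{p(j)}$ contains a path $X$ in $B(a,e)$ from $a$ to a vertex at distance $e$ from $a$. Choose a path $Y$ in $\Pi_j$ starting at $b$ in the same way. Lemma~\ref{two}, applied with $K=V(X\cup Q_j\cup Y)$, gives two paths in $B(Q_j,w_1+e)$ from $\Pi_{p(j)}$ to $\Pi_j$ at distance greater than $D_1+2d+2$.

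On each of them take the last vertex in $B(\Pi_{p(j)},d+1)$ and, after it, the first vertex in $B(\Pi_j,d+1)$. As $\dist(\Pi_{p(j)},\Pi_j)>M\geq2d+2$, these vertices have distance exactly $d+1$ from the respective cycles, and the subpath between them has distance greater than $d$ from both cycles. Extend this subpath at its two ends by shortest paths to $\Pi_{p(j)}$ and to $\Pi_j$. The two paths obtained in this way satisfy Claim~\ref{links}.
\medskip

Let $a_1$ and $a_2$ be the endvertices of the two links on $\Pi_{p(j)}$. Each $a_i$ has distance at most $h$ from a vertex $q$ of $Q_j$, and $\dist(q,a)\leq h$ by \eqref{rung-eq}. Hence $a_1,a_2\in B(a,2h)$, and $\dist(a_1,a_2)\leq s$. So $\Pi_{p(j)}$ contains an $a_1$--$a_2$ path of diameter at most $D_2$. In the same way we find a path in $\Pi_j$ between the other endvertices of the links. We call these two paths the \textit{gaps} of $j$.

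The links and gaps of $j$ lie in $B(Q_j,g)$. By Lemma~\ref{filling}~(iii), they have distance greater than $d$ from the links and gaps of every other index, and from all pieces except $\Pi_j$ and $\Pi_{p(j)}$. By Claim~\ref{links}, a link meets these two pieces only in its endvertices.

Starting with $\Pi_0$, we now add $\Pi_1,\ldots,\Pi_m$ in turn. When we add $\Pi_j$, we also add the two links of $j$ and delete the edges and inner vertices of the two gaps of $j$. The gap in $\Pi_{p(j)}$ is still present at this point, because the gaps are disjoint. So each step merges two disjoint cycles into one. Let $C$ be the final cycle. Every deleted vertex has distance at most $D_2$ from $C$, so $C$ is $(R+D_2)$-dense.

\begin{claim}\label{inside}
If two vertices of $C$ lie in the same piece and have distance at most $2d$, then they are joined by a path in $C$ of diameter at most $D_1$.
\end{claim}

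The piece contains such a path, and neither of its endvertices is an inner vertex of a gap. If the path used an edge of a gap, it would therefore contain the whole gap. This is impossible, as the endvertices of a gap have distance greater than $D_1$ by Claim~\ref{links}. So the path lies in $C$, which proves Claim~\ref{inside}.
\medskip

It remains to show that $C$ is $(d,D)$-injective. Let $x,y\in V(C)$ satisfy $\dist(x,y)\leq d$. Up to symmetry there are three cases.

\setcounter{case}{0}
\begin{case}
Both $x$ and $y$ lie in pieces.
\end{case}

Then they lie in the same piece, and Claim~\ref{inside} applies.

\begin{case}
Both $x$ and $y$ lie on links.\end{case}

Then they lie on the same link, whose diameter is at most $2R+2h$.

\begin{case}
The vertex $x$ lies on a link and $y$ lies in a piece $\Pi$.
\end{case}

Then $\Pi$ is one of the two pieces joined by this link. By Claim~\ref{links}, a subpath of the link of length at most $d$ leads from $x$ to a vertex $x'$ of $\Pi$. Now $\dist(x',y)\leq2d$, so Claim~\ref{inside} applies to $x'$ and $y$. Hence $C$ contains an $x$--$y$ path of diameter at most $d+D_1$. This completes the proof.
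\end{proof}

We close this section with two corollaries. The first answers the hyperbolic version of Problem~\ref{problem} for bounded degrees.

\begin{corollary}
Let $\delta,\Delta\in\mathbb{N}$. Every asymptotically $2$-connected sequence of finite, connected, $\delta$-hyperbolic graphs of maximum degree at most $\Delta$ is asymptotically Hamiltonian and has an asymptotic spanning tree.
\end{corollary}

\begin{proof}
A cycle which is not isometrically embedded is a sum of shorter cycles. On an isometrically embedded cycle of length $\ell$, take four vertices in steps of $q=\lfloor\ell/4\rfloor$. Hyperbolicity gives $4q\leq2q+3+2\delta$, so $\ell\leq4\delta+9$. Thus the graphs are $(4\delta+9)$-generated, and Theorem~\ref{main} applies.
\end{proof}

The $1$-skeleton of a simply connected simplicial complex is $3$-generated. So Theorem~\ref{main} covers, for example, triangulations of spheres of any dimension, as long as their degrees are bounded.

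\begin{corollary}
Let $(G_n)$ be a sequence of $1$-skeleta of finite simply connected simplicial complexes, with uniformly bounded degrees. Then $(G_n)$ is asymptotically Hamiltonian if and only if it is asymptotically $2$-connected.
\end{corollary}

\section{Hyperbolic graphs of unbounded degree}

In this section we prove Theorem~\ref{counter}. The graphs are subgraphs of the combinatorial horoballs of Groves and Manning~\cite{GroMan}, built over graphs of large girth and large chromatic number. We attach deep parts to all vertical columns of the horoball, so that every dense connected subgraph has to meet each column at small height. The chromatic number then forces it to meet the columns over some long cycles all at the same height.

\begin{proof}[Proof of Theorem~\ref{counter}]
Let $n\geq1$. By a theorem of Erd\H{o}s~\cite{Erdos}, there is a finite connected graph $\Gamma$ with chromatic number greater than $3(n+1)$ and girth greater than $(n+1)4^{n+1}$. Let $m$ be least such that $\diam(\Gamma)\leq2^m$, and note that $m>n$. Obtain $\Gamma'$ from $\Gamma$ by attaching to each vertex $v$ a pendant path $P_v$ of length $2^n$ which starts at $v$. We write $\rho$ for the distance in $\Gamma'$.

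The vertices of $G_n$ are the pairs $(u,i)$, where $u\in V(\Gamma')$ and the \textit{height} $i$ satisfies $0\leq i\leq m$ if $u\in V(\Gamma)$, and $0\leq i\leq n$ otherwise. There are \textit{vertical} edges between $(u,i)$ and $(u,i+1)$. There is a \textit{horizontal} edge between $(u,i)$ and $(u',i)$ whenever $0<\rho(u,u')\leq2^i$ and the vertices $u,u'$ lie both in $\Gamma$ or both on the same $P_v$.

The vertices of height $0$ induce a copy of $\Gamma'$, and those of height $m$ induce a complete graph. The \textit{ascending path} from $(u,i)$, where $u\in P_v$, leads vertically to $(v,m)$ if $u=v$. Otherwise it leads vertically to $(u,n)$, along one horizontal edge to $(v,n)$, and then vertically to $(v,m)$.

\setcounter{claim}{0}
\begin{claim}
$G_n$ is $4$-generated.
\end{claim}

The ascending paths, together with a spanning star on the vertices of height $m$, form a spanning tree $T$. By adding $4$-cycles we can push each horizontal edge upwards as far as possible, and there it lies in $T$ or forms a triangle with two edges of $T$. So every cycle is congruent, modulo cycles of length at most $4$, to an edge set in $T$ with all degrees even. Such a set is empty.

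\begin{claim}
$G_n$ is $8$-hyperbolic.
\end{claim}

For $x=(u,i)$ and $y=(u',j)$, let $\mu(x,y)=\max\{i,j,\log_2\rho(u,u')\}$, where $\log_2 0=-\infty$. We first show that $\mu=\mu(x,y)$ satisfies
\begin{equation}\label{estimate}
2\mu-i-j-1\leq\dist(x,y)\leq2\mu-i-j+5 .
\end{equation}
An $x$--$y$ path of maximum height $h$ has at least $2h-i-j$ vertical edges and at least $\rho(u,u')/2^h$ horizontal ones. If $h<\mu$, the latter number is $2^{\mu-h}\geq2(\mu-h)-1$. This gives the lower bound.

For the upper bound, let $h=\min\{\lceil\mu\rceil,m\}$, and let $u\in P_v$ and $u'\in P_{v'}$. If $v=v'$ and $h\leq n$, then $(u,h)$ and $(u',h)$ are equal or adjacent. Otherwise we can reach $(v,h)$ from $x$ with $h-i$ vertical edges and at most one horizontal edge, which is taken at height $\min\{h,n\}$. We reach $(v',h)$ from $y$ in the same way, and $(v,h)$ and $(v',h)$ are equal or adjacent. So $\dist(x,y)\leq2h-i-j+3$, which proves \eqref{estimate}.

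The triangle inequality for $\rho$ gives $\mu(x,z)\leq\max\{\mu(x,y),\mu(y,z)\}+1$. Let $x,y,z,w$ be any four vertices. By symmetry, assume that $\mu(x,z)$ is the smallest of $\mu(x,z)$, $\mu(y,w)$, $\mu(x,w)$ and $\mu(y,z)$. Then $\mu(x,y)\leq\mu(y,z)+1$ and $\mu(z,w)\leq\mu(x,w)+1$. Now \eqref{estimate} yields
\[
\dist(x,y)+\dist(z,w)\leq\dist(x,w)+\dist(y,z)+16 ,
\]
as claimed.

\begin{claim}\label{twoconn}
For every vertex $z$ and every $r\geq1$, all vertices outside $B(z,4r+3)$ lie in one component of $G_n-B(z,r)$.
\end{claim}

Let $h$ be the height of $z$, let $B=B(z,r)$, and let $x\notin B(z,4r+3)$.

Suppose first that $h\leq r$, so that all vertices of $B$ have height at most $2r$. Since $x$ exists and $\diam(G_n)\leq2m+3$, we have $m>2r$. The vertices of height at most $2r$ on the ascending path from $x$ have distance at most $2r+1$ from $x$. So this path avoids $B$, and $x$ lies in the component that contains the vertices of height $m$.

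Now suppose that $h>r$. Then the vertices of height $0$ lie in one component of $G_n-B$, and we show that $x$ does so too. We may assume that the vertical path from $x$ down to height $0$ meets $B$. Then $x$ has height greater than $h+2r$. Hence the ascending path from $x$ avoids $B$, and $m>h+2r$. Choose $v,v'\in V(\Gamma)$ with $\rho(v,v')>2^{m-1}$. If $B$ contained both a vertex $(v,i)$ and a vertex $(v',j)$, we would have $\rho(v,v')\leq2r\cdot2^{h+r}\leq2^{m-1}$. So the vertical path over $v$ or the one over $v'$ leads from height $m$ to height $0$ and avoids $B$. This proves Claim~\ref{twoconn}.
\medskip

A nonempty set of diameter at most $r$ lies in the ball of radius $r$ around any of its vertices. Thus Claim~\ref{twoconn} shows that the sequence $(G_n)$ is asymptotically $2$-connected. The following claim therefore completes the proof.

\begin{claim}
No tree and no cycle in $G_n$ is both $(n-2)$-dense and $(1,n)$-injective.
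\end{claim}

Suppose that $H$ is such a tree or cycle. For $v\in V(\Gamma)$, let $W_v$ be the set of vertices $(u,i)$ with $u\in P_v-v$. If $u$ is the far end of $P_v$, then $(u,0)$ has distance at least $n-1$ from every vertex outside $W_v$, by \eqref{estimate}. So $H$ meets every $W_v$. As $H$ is connected, it contains an edge leaving $W_v$, and hence a vertex $(v,i_v)$ with $0\leq i_v\leq n$.

For some $i$, the vertices $v$ with $i_v=i$ induce a subgraph of $\Gamma$ of chromatic number at least $4$. This subgraph contains two distinct cycles $Z_1$ and $Z_2$. For each edge $vv'$ of these cycles, the vertices $(v,i)$ and $(v',i)$ of $H$ are adjacent in $G_n$. So they are joined by a path $H_{vv'}$ in $H$ of diameter at most $n$.

Define a linear map $\pi$ from the edge space of $G_n$ to that of $\Gamma'$ as follows. It sends vertical edges to $\emptyset$, and the horizontal edge between $(u,j)$ and $(u',j)$ to the edge set of a fixed shortest $u$--$u'$ path. All vertices at distance at most $n$ from $(v,i)$ have height at most $2n$. Therefore $\pi(E(H_{vv'}))$ is the sum of the edges of a $v$--$v'$ walk in $\Gamma'$ which stays within distance $(n+1)4^n$ of $v$. By the choice of the girth, this ball induces a tree. Hence $\pi(E(H_{vv'}))=\{vv'\}$.

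For $j=1,2$, let $F_j$ be the sum of the sets $E(H_{vv'})$ over all edges $vv'$ of $Z_j$. Then $F_j$ lies in the cycle space of $H$, and $\pi(F_j)=E(Z_j)$. So the cycle space of $H$ has two distinct nonempty elements, which is impossible for a tree or a cycle.
\end{proof}

\begin{thebibliography}{9}

\bibitem{AHJKW}
S.~Albrechtsen, T.~Huynh, R.~W.~Jacobs, P.~Knappe and P.~Wollan, \textit{A Menger-type theorem for two induced paths}, SIAM J. Discrete Math. \textbf{38} (2024), 1438--1450.

\bibitem{Diestel}
R.~Diestel, \textit{Graph Theory}, 5th ed., Springer, 2017.

\bibitem{Erdos}
P.~Erd\H{o}s, \textit{Graph theory and probability}, Canad. J. Math. \textbf{11} (1959), 34--38.

\bibitem{Geo}
A.~Georgakopoulos, \textit{Asymptotic connectivity, hamiltonicity and toughness}, preprint (2026), arXiv:2610.09992.

\bibitem{GeoPap}
A.~Georgakopoulos and P.~Papasoglu, \textit{Graph minors and metric spaces}, Combinatorica \textbf{45} (2025).

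\bibitem{GroMan}
D.~Groves and J.~F.~Manning, \textit{Dehn filling in relatively hyperbolic groups}, Israel J. Math. \textbf{168} (2008), 317--429.

\bibitem{Haxell}
P.~E.~Haxell, \textit{A note on vertex list colouring}, Combin. Probab. Comput. \textbf{10} (2001), 345--347.

\bibitem{ObSu}
D.~J.~Oberly and D.~P.~Sumner, \textit{Every connected, locally connected nontrivial graph with no induced claw is hamiltonian}, J. Graph Theory \textbf{3} (1979), 351--356.

\bibitem{Timar}
\'A.~Tim\'ar, \textit{Boundary-connectivity via graph theory}, Proc. Amer. Math. Soc. \textbf{141} (2013), 475--480.

\end{thebibliography}

\end{document}
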